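\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Gal}{Gal}

\title{Planar Webs with Algebraic Leaves\\ and the Nature of Abelian Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider planar $d$-webs whose leaves are arcs of algebraic curves of arbitrary degree. We prove that every foliation involved in an abelian relation is an algebraic family of curves, and that the components of the relation are iterated integrals of algebraic differentials, of length at most $d-2$. In particular, every hexagonal 3-web with algebraic leaves comes from a one-dimensional algebraic group. We also settle the conjecture of Mar\'in, Pereira and Pirio that abelian relations are Liouvillian over the field of definition of the web: it is false for an explicit 4-web, and true for all germs of planar webs of maximal rank.

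\medskip\noindent
\emph{Keywords:} planar webs; hexagonal 3-webs; abelian relations; iterated integrals

\noindent
\emph{2020 Mathematics Subject Classification:} 53A60; 12H05
\end{abstract}

\section{Introduction}

In 1924 Graf and Sauer \cite{GS} proved that a hexagonal 3-web of straight lines consists of tangents to a curve of class three. Their theorem is the first case of the converse of Abel's theorem, which goes back to Lie and Darboux (see \cite{Gr,PP}). If $d$ local families of lines have nonconstant first integrals with
\[
F_1+\dots+F_d=0,
\]
then two things follow: the families are algebraic, and the functions $F_i$ are abelian integrals. Such an identity is called an \emph{abelian relation}.

In 1938 Blaschke and Bol \cite{BB} asked what happens to hexagonal 3-webs when lines are replaced by circles. Examples were found by Wunderlich \cite{Wu}, Nilov \cite{Ni} and others, and Shelekhov \cite{Sh} treated the webs formed by three pencils. A family of circles is an arc in the projective space of all circles, its \emph{polar curve}. Agafonov \cite{Ag1,Ag2} classified the hexagonal webs with polar curve of total degree three. He conjectured that the polar curve is always algebraic, with components of degree at most three.

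The question makes sense for curves of any degree and for any number of foliations. The classical proofs do not extend to this setting, because their second conclusion is no longer true. Bol's web, formed by four pencils of lines and a pencil of conics, carries the five-term relation of the dilogarithm, which is not an abelian integral. Extensions of the converse of Abel's theorem such as \cite{HP,We} use traces over complete linear systems and produce rational differentials. Here only a two-parameter family of hyperplane sections of the polar curve is available.

This leads to a second problem: which functions can occur in an abelian relation? Pirio \cite{Pi1,Pi2} found iterated integrals in many examples. In 2006 Mar\'in, Pereira and Pirio \cite[Conjecture~5.1]{MPP} conjectured that the abelian relations of any web are Liouvillian over its field of definition, and proved this for webs with a transverse infinitesimal automorphism. Recently Fazoli and Pereira \cite{FP} established the conjecture in the algebraic setting. They left open the case of germs defined over arbitrary differential fields.

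Our first main result is a converse of Abel's theorem for webs with algebraic leaves of any degree (Theorem~\ref{main}). The leaves may a priori depend transcendentally on the parameter. We show that every foliation involved in an abelian relation has an algebraic polar curve. Moreover, each component of the relation is a linear combination of iterated integrals of algebraic differentials, of length at most $d-2$. This bound is sharp, and for $d\ge4$ only webs equivalent to families of parallel lines attain it. The algebraization is the heart of the theorem. The description of the components refines, for this class of webs, the Liouvillian property obtained in \cite{FP}. The bound on the length extends Pirio's bound for identities between classical polylogarithms \cite{Pi2}.

For $d=3$ it follows that a hexagonal web with algebraic leaves is obtained, by an algebraic change of variables, from the group law of $\C$, of $\C^*$ or of an elliptic curve (Theorem~\ref{hex}). For every $d$, the degree of the polar curve is bounded in terms of $d$ and the degree of the leaves (Theorem~\ref{bound}). The algebraicity part of Agafonov's conjecture is the special case of three families of circles.

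Our second main result settles the conjecture of \cite{MPP} for germs, with no assumption on the leaves. The conjecture fails for a 4-web built from Airy functions (Theorem~\ref{airy}). It holds for every planar web of maximal rank, over any field of definition (Theorem~\ref{liou}).

Both results rest on the algebraic independence of the first integrals of two different foliations. It allows us to vary one foliation while keeping another fixed, and $d-1$ such variations isolate one term of the relation. This is a Galois-theoretic form of Abel's elimination method (see \cite{PP}). Its commutator version is familiar from Goursat's lemma and from the theory of subdirect products \cite{BHMS}. We linearize by K\"ahler differentials as in Johnson \cite{Jo}. The derivations of Section~\ref{secvar} are in the spirit of Umemura's nonlinear Galois theory \cite{Um}, and the relevance of such theories was suggested in \cite{MPP}. The use of the curves through a fixed point in Proposition~\ref{holo} is borrowed from the study of fundamental groups of algebraic varieties.

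\section{Planar webs, abelian relations, differential fields}\label{secpre}

A \emph{$d$-web} in a domain $U\subset\C^2$ with coordinates $x$, $y$ consists of $d$ pairwise transverse foliations $\F_i$, given by holomorphic submersions $u_i$. Real analytic webs are included by complexification. We write $D_i$ for a nonzero vector field tangent to $\F_i$.

\begin{Definition}
An \emph{abelian relation} is a tuple $(F_1,\dots,F_d)$ of holomorphic functions with $D_iF_i=0$ and $\sum F_i=0$. The \emph{rank} of the web is the dimension of the space of abelian relations modulo constant tuples.
\end{Definition}

The rank is at most $(d-1)(d-2)/2$, and a 3-web is \emph{hexagonal} if and only if its rank is one \cite{BB,PP}.

Our statements concern a neighbourhood of a generic point, and we pass to smaller domains without notice. Let $\M$ be an algebraic closure of the field of meromorphic functions on $U$. Any finite set of its elements becomes a set of holomorphic functions on a smaller domain. Let $\A\subset\M$ be the field of algebraic functions of $x$, $y$, and let $K_i=\ker D_i\subset\M$ be the field of first integrals of $\F_i$. These fields are algebraically closed.

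A \emph{differential field} is a field containing $\C$, with two commuting $\C$-linear derivations $\partial_x$, $\partial_y$. The web is \emph{defined over} a differential subfield $k\subset\M$ if the $D_i$ can be chosen with coefficients in $k$. A \emph{Liouvillian extension} of $k$ is obtained by successively adjoining algebraic elements, primitives of closed one-forms, and exponentials of such primitives.

We use the following standard facts; see \cite{Ko1,Ko2} for the first two and \cite{Jo} for the third.
\begin{itemize}
\item[(W)] If $D$ is a derivation of a field and $B$ is a $D$-stable subfield, then $B$ and $\ker D$ are linearly disjoint over $B\cap\ker D$. This is the Wronskian criterion. In particular, $K_i$ and $K_j$ are linearly disjoint over $\C$ for $i\ne j$.

\item[(G)] Let $k\subset\M$ be an algebraically closed differential field. The solutions of an integrable linear system of finite type over $k$ generate a \emph{Picard--Vessiot extension} $P$. Its group $G=\Gal(P/k)$ is a connected linear algebraic group, whose closed subgroups correspond to the intermediate differential fields. Picard--Vessiot subextensions are $G$-stable. The Lie algebra of $G$ acts faithfully on $P$ by $k$-linear derivations commuting with $\partial_x$, $\partial_y$. The field $P$ lies in a Liouvillian extension of $k$ if and only if $G$ is solvable.

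\item[(K)] For differential fields $B\subset E$, the space $\Omega_{E/B}$ of K\"ahler differentials is a left $E[\partial_x,\partial_y]$-module, and the universal derivation $\bd\colon E\to\Omega_{E/B}$ commutes with $\partial_x$, $\partial_y$. Elements of $E$ are algebraically independent over $B$ if and only if their differentials are linearly independent over $E$.
\end{itemize}

Finally, let $E$ be a field of characteristic zero with commuting derivations $\partial_1,\dots,\partial_m$, and put $\D=E[\partial_1,\dots,\partial_m]$. Generators of a finitely generated $\D$-module $N$ define a filtration by order. The support of the graded module is the \emph{characteristic variety} $\Ch(N)\subset\overline E^{\,m}$. It does not depend on the generators, and $\Ch(N)=\Ch(N')\cup\Ch(N/N')$ for any submodule $N'$ (see \cite[Appendix~D]{HTT}). If $\Ch(N)\subset\{0\}$, then $\dim_EN<\infty$.

\begin{Lemma}\label{sep}
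Let $N_1,\dots,N_d$ be finitely generated submodules of a $\D$-module, with $\Ch(N_i)\cap\Ch(N_j)\subset\{0\}$ for $i\ne j$. If $e_i\in N_i$ and $\sum e_i=0$, then each $\D e_i$ is finite-dimensional over $E$.
\end{Lemma}

\begin{proof}
The module $\D e_i$ lies both in $N_i$ and in $\sum_{j\ne i}N_j$. Hence its characteristic variety lies in $\Ch(N_i)\cap\bigcup_{j\ne i}\Ch(N_j)\subset\{0\}$.
\end{proof}

\section{Foliations with algebraic leaves, polar curves}

Let $\F$ be a foliation given by a submersion $u$, with field of first integrals $K$. We say that $\F$ has \emph{algebraic leaves} if each leaf lies on an algebraic curve. For example, the lines $y=ux+{\rm e}^u$ locally form such a foliation.

For some $n$, uncountably many leaves lie on curves of degree at most $n$. In local coordinates $u$, $v$, expand the monomials in $x$, $y$ of degree at most $n$ in powers of $v$. The maximal minors of the matrix of coefficients vanish for uncountably many $u$, hence identically. Thus $x$, $y$ are algebraically dependent over $K$. They are not both in $K$, so the polynomials in $K[X,Y]$ vanishing at $(x,y)$ form a principal prime ideal.

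Let $Q$ be a generator of this ideal, normalized so that one coefficient is $1$. From now on $n=\deg Q$, and $c$ is the vector of coefficients of $Q$. The above matrix then has corank one, so a generic leaf lies on exactly one curve of degree at most $n$. We call $n$ the \emph{degree of the leaves} and the arc $u\mapsto c(u)$ the \emph{polar curve} of $\F$. For circles it is the polar curve of \cite{Ag1}, up to a projective transformation.

Differentiating $Q(x,y)=0$ gives
\[
Q_X\,\dd x+Q_Y\,\dd y+Q'\,\dd u=0,
\]
where the prime acts on the coefficients as $\dd/\dd u$. By minimality, $Q_X$ and $Q_Y$ do not both vanish at $(x,y)$. Hence the vector field $D=Q_Y\partial_x-Q_X\partial_y$ is tangent to $\F$, and the compositum
\[
L=\A K
\]
is a differential field.

\begin{Lemma}\label{equiv}
The following conditions are equivalent:
\begin{enumerate}
\item[$(1)$] $\F$ has a nonconstant algebraic first integral;
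\item[$(2)$] the entries of $c$ belong to $\A$;
\item[$(3)$] the polar curve lies on an algebraic curve, that is, $\trdeg_\C\C(c)=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Under (1), the foliation is defined over $\A$. By (W), the unique linear relation over $K$ between the monomials of degree at most $n$ is defined over $K\cap\A$, which gives (2). The vector $c$ is not constant, and functionally dependent algebraic functions are algebraically dependent. So (2) implies both (1) and (3). Under (3) we have $\trdeg_\C\C(c,x,y)\le2$, which gives (2).
\end{proof}

We call $\F$ \emph{algebraic} if these conditions hold, and \emph{transcendental} otherwise. We put $K^a=K\cap\A$.

\begin{Lemma}\label{indep}
For two transverse foliations with algebraic leaves, the fields $L_1$ and $L_2$ are algebraically independent over $\A$. In particular, $L_1\cap L_2=\A$.
\end{Lemma}

\begin{proof}
Let $B_i\subset K_i$ be any finitely generated extension of $\C$ containing the entries of $c_i$, and put $m_i=\trdeg_\C B_i$. Then $\trdeg_\C B_i(x,y)=m_i+1$, so $\trdeg_\A\A B_i=m_i-1$. By (W), $\trdeg_\C B_1B_2=m_1+m_2$. Therefore $\trdeg_\A\A B_1B_2\ge(m_1-1)+(m_2-1)$.
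\end{proof}

An element of $\M$ is \emph{holonomic} if it spans, together with all its partial derivatives, a finite-dimensional space over $\A$.

\begin{Proposition}\label{holo}
Let $V\subset L$ be a finite-dimensional $\A$-subspace stable under $\partial_x$, $\partial_y$.
\begin{enumerate}
\item[$(1)$] If $\F$ is transcendental, then $V\subset\A$.
\item[$(2)$] If $\F$ is algebraic, then $V$ is spanned by $V\cap K$.
\end{enumerate}
\end{Proposition}

\begin{proof}
$\bullet$ \emph{Transcendental foliation.} Write a basis of $V$ as a column $f$. Then $\dd f=\Theta f$, where $\Theta$ is a matrix of algebraic one-forms. This system is integrable, since the entries of $f$ are linearly independent over $\A$. Choose a vector $z\in K^m$ that includes the entries of $c$ and such that the entries of $f$ lie in $\A(z)$.

Let $Z\subset\C^m$ be the Zariski closure of $z(U)$, and let $Y\subset\C^2\times Z$ be the Zariski closure of the graph of $z$. Both are irreducible, and $\dim Y=\dim Z+1$. Denote the projections by $\pi\colon Y\to\C^2$ and $\rho\colon Y\to Z$. Take a generic point $p_0\in U$ and put $z_0=z(p_0)$. We may assume the following.
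\begin{itemize}
\item[(a)] The varieties $Y$, $Z$ are smooth at $(p_0,z_0)$, $z_0$, and $\pi$, $\rho$ are submersions at $(p_0,z_0)$.
\item[(b)] The coordinate projection $c$, as a map on $Z$, has rank at least two at $z_0$. This is where we use that $\F$ is transcendental.
\item[(c)] The leaf through $p_0$ lies on exactly one curve of degree at most $n$.
\item[(d)] The matrix $\Theta$ is holomorphic at $p_0$, and $f(p)=\varphi(p,z(p))$ for an algebraic function $\varphi$ on $Y$, holomorphic at $(p_0,z_0)$.
\end{itemize}
We now work with germs at these points.

The leaves of $\F$, lifted to the graph, are fibres of $\rho$. Thus the restriction of $\dd\varphi-\Theta\varphi$ to $\ker\dd\rho$ vanishes along the graph. This restriction is algebraic and the graph is Zariski dense, so it vanishes on $Y$. If $\Phi$ is a fundamental matrix of $\dd\Phi=\Theta\Phi$, we conclude that
\[
\varphi(p,z)=\Phi(p)\,b(z)\quad\text{on }Y,\qquad f(p)=\Phi(p)\,b(z_0),
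\]
with $b$ holomorphic on $Z$.

Choose algebraic local coordinates on $Z$ and lift the coordinate vector fields to algebraic vector fields on $Y$. Differentiating along them, we see by induction that all the products $\Phi(p)\,\partial^\alpha b(z)$ are algebraic on $Y$. By Taylor's formula, the span of the vectors $\partial^\alpha b(z_0)$ contains all values of $b$ and of its derivatives. Let $B(z)$ be a matrix whose columns are some of the $\partial^\alpha b(z)$ and form a basis of this span at $z_0$, hence near $z_0$. Then
\[
b(z_0)=B(z)\,\mu(z)
\]
for a unique vector $\mu(z)$.

Consider the smooth algebraic hypersurface $S=\rho(\pi^{-1}(p_0))\subset Z$, which parametrizes the curves through $p_0$. Restricting the algebraic matrix $\Phi(p)B(z)$ to $p=p_0$ shows that $B$ is algebraic on $S$. So is $\mu$. Therefore
\[
f(p)=\bigl(\Phi(p)B(z)\bigr)\,\mu(z)
\]
is algebraic as a function on $\rho^{-1}(S)$.

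Suppose that $\pi$ nowhere has rank two on $\rho^{-1}(S)$. Since it immerses the fibres of $\rho$, it has constant rank one, and its image is the leaf through $p_0$. For each $z\in S$, the curve with coefficients $c(z)$ then contains an arc of this leaf. By (c), the map $c$ is constant on the hypersurface $S$, contrary to (b). Hence $\pi|_{\rho^{-1}(S)}$ has an algebraic section over some open set, and $f$ is algebraic.

$\bullet$ \emph{Algebraic foliation.} Now $D$ has coefficients in $\A$. Let $\A[K]$ be the $\A$-span of $K$. It is a ring with fraction field $L$. We claim that any $D$-stable $\A$-subspace $W\subset\A[K]$ is spanned by $W\cap K$. Indeed, expand in an $\A$-basis of $\A[K]$ taken from $K$. The space $W$ is spanned by its nonzero elements of minimal support. If such an element $w$ is normalized to have one coefficient $1$, then $Dw$ has smaller support, so $Dw=0$.

The ideal $\{a\in\A[K]: aV\subset\A[K]\}$ is nonzero and $D$-stable. By the claim it contains a nonzero element of $K$, which is a unit. Thus $V\subset\A[K]$, and the claim applies to $V$.
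\end{proof}

\section{Abelian relations of webs with algebraic leaves}

For an algebraic foliation, choose a nonconstant $u\in K^a$ and define
\[
I_0=\C,\qquad I_s=\{h\in K:\ \dd h/\dd u\in K^aI_{s-1}\}.
\]
Here $K^aI_{s}$ denotes the span of $I_s$ over $K^a$, and similarly for $\A I_s$. The spaces $I_s$ do not depend on the choice of $u$. Their elements are the linear combinations of iterated integrals $\int\omega_1\cdots\omega_r$ with $r\le s$, where the $\omega_j$ are algebraic differentials in $u$. We say that they have \emph{weight at most $s$}.

We begin with three examples.

\textbf{1. The dilogarithm.} Bol's 5-web carries the five-term relation, whose components have weight two.

\textbf{2. The sigma function.} Take the logarithm of the identity
\[
\wp(t)-\wp(s)=\frac{\sigma(s+t)\,\sigma(s-t)}{\sigma(s)^2\sigma(t)^2}.
\]
In the coordinates $x=\wp(s)$, $y=\wp(t)$ this is an abelian relation of a 5-web with algebraic leaves. The function $\log\sigma$ is an iterated integral of length two on an elliptic curve.

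\textbf{3. Powers of the logarithm.} For $u_i=xy^i$ one has
\[
\sum_{i=1}^d(-1)^i\binom{d-1}{i-1}(\log u_i)^{d-2}=0.
\]
Near $u=0$, an element of $I_s$ is a polynomial of degree at most $s$ in $\log u$, with Puiseux series as coefficients. So these components have weight exactly $d-2$.

We first treat linear functional equations with arbitrary algebraic coefficients.

\begin{Theorem}\label{general}
Let $\F_1,\dots,\F_d$, $d\ge2$, form a web with algebraic leaves. Suppose that $f_i\in L_i$ and $f_1+\dots+f_d\in\A$. If $\F_i$ is transcendental, then $f_i\in\A$. If $\F_i$ is algebraic, then $f_i\in\A I_{d-2}$, where $I_{d-2}$ refers to $\F_i$.
\end{Theorem}

\begin{proof}
Changing one term, we may assume $\sum f_i=0$. Let $E_i\subset L_i$ be the field generated over $\A$ by $f_i$ and all its partial derivatives.

$\bullet$ \emph{Each $E_i$ has finite transcendence degree over $\A$.} Choose a finite vector $z$ with entries in $K_i$ that includes $c_i$ and satisfies $f_i\in\A(z)$. Let $N_i\subset\Omega_{\M/\A}$ be the $\M[\partial_x,\partial_y]$-module generated by the entries of $\bd z$. It contains $\bd f_i$. We can take $D_i=a\partial_x+b\partial_y$ with $a,b\in\A(z)$. The equation $D_iz=0$ gives
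\[
D_i\,\bd z=-(\partial_xz)\,\bd a-(\partial_yz)\,\bd b .
\]
The right-hand side is an $\M$-linear combination of the generators. Thus $\Ch(N_i)$ lies on the line where the symbol of $D_i$ vanishes. These lines are distinct, and $\sum\bd f_i=0$. By Lemma~\ref{sep}, the differentials of the derivatives of $f_i$ span a finite-dimensional space. The claim follows from (K).

$\bullet$ \emph{Each $f_i$ is holonomic.} We apply Lemma~\ref{sep} again, with different derivations. Let $w_1,\dots,w_m$ be a transcendence basis of $E=E_1\cdots E_d$ over $\A$, and put $\D=E[\partial/\partial w_1,\dots,\partial/\partial w_m]$. The common kernel of these derivations is $\A$. Let $T_i$ be the space of $\A$-linear derivations of $E$ that vanish on $E_i$. Its annihilator $T_i^\perp$ is spanned by $\bd E_i$. By Lemma~\ref{indep}, $T_i^\perp\cap T_j^\perp=0$ for $i\ne j$.

Let $N$ be the $\D$-module with generators $e_1,\dots,e_d$ and relations $T_ie_i=0$, $\sum e_i=0$. Then $\Ch(\D e_i)\subset T_i^\perp\otimes\overline E$, so $\dim_EN<\infty$. Every element of the $\A$-space
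\[
R=\Bigl\{(g_1,\dots,g_d):\ g_i\in E_i,\ \sum g_i=0\Bigr\}
\]
defines a $\D$-linear map $N\to E$ by $e_i\mapsto g_i$. These maps are the solutions of a linear system of rank $\dim_EN$, so $\dim_\A R\le\dim_EN$. The space $R$ contains $(f_1,\dots,f_d)$ and is stable under $\partial_x$, $\partial_y$. Hence each $f_i$ is holonomic.

If $\F_i$ is transcendental, Proposition~\ref{holo}(1) now gives $f_i\in\A$. In this case put $P_i=\A$.

$\bullet$ \emph{Elimination.} Let $\F_i$ be algebraic, with $u_i\in\A$. By Proposition~\ref{holo}(2), the span of $f_i$ and its derivatives has a basis $h$ with entries in $K_i$. We have $\dd h/\dd u_i=Bh$ for a matrix $B$ over $\A$. Applying $D_i$ shows that $B$ has entries in $K_i^a$. A fundamental matrix of this ordinary differential equation has entries in $K_i$. It generates a Picard--Vessiot extension $P_i$ of $\A$, with $f_i\in P_i\subset L_i$.

Put $P=P_1\cdots P_d$, and suppose that $\F_1$ is algebraic. For $j\ne1$ we have $P_1\cap P_j=\A$ by Lemma~\ref{indep}. By the Galois correspondence, the restriction map
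\begin{equation}\label{onto}
\Gal(P/P_j)\longrightarrow G_1:=\Gal(P_1/\A)
\end{equation}
is onto. Given $g_2,\dots,g_d\in G_1$, lift $g_j$ to $\Gal(P/P_j)$. Since $P_j$ is stable under $\Gal(P/\A)$, the operator $(g_2-1)\cdots(g_d-1)$ kills $P_j$ for every $j\ge2$. Therefore it kills $f_1$.

Say that an element of $P_1$ has \emph{depth at most $s$} if it is killed by all products of $s+1$ operators $g-1$, $g\in G_1$. We have shown that $f_1$ has depth at most $d-2$.

$\bullet$ \emph{Depth bounds weight.} We finish by proving that, for holonomic $f\in P_1$ of depth at most~$s$,
\begin{equation}\label{depth}
f\in\A I_s,\qquad\text{and moreover}\quad f\in K_1^aI_s\ \text{ if }f\in K_1.
\end{equation}
Let $V$ be the span of $f$ and its derivatives. All its elements have depth at most $s$. It is spanned by $H=V\cap K_1$, which is stable under $\dd/\dd u_1$ and is finite-dimensional over $K_1^a$ by (W). Let $H_r\subset H$ consist of the elements of depth at most $r$. Then $H_0\subset K_1^a$.

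For $r\ge1$, the products of $r$ operators $g-1$ are $K_1^a$-linear maps $H_r\to K_1^a$. They commute with $\dd/\dd u_1$, and their common kernel is $H_{r-1}$. Finitely many of them embed $H_r/H_{r-1}$ in a coordinate space over $K_1^a$, as a subspace stable under $\dd/\dd u_1$. The reduced echelon basis of such a subspace consists of constant vectors. So $H_r$ is spanned by $H_{r-1}$ and by elements whose derivatives lie in $H_{r-1}$. By induction, $H_r\subset K_1^aI_r$. This proves \eqref{depth}.
\end{proof}

\begin{Theorem}\label{main}
Let $(F_1,\dots,F_d)$ be an abelian relation of a $d$-web with algebraic leaves, and let $F_i$ be nonconstant. Then
\begin{enumerate}
\item[$(1)$] $\F_i$ has an algebraic polar curve and an algebraic first integral;
\item[$(2)$] $F_i$ has weight at most $d-2$;
\item[$(3)$] if $d\ge4$, then $F_i$ has weight at most $d-3$, unless the web is locally equivalent to $d$ families of parallel lines.
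\end{enumerate}
\end{Theorem}

\begin{proof}
Let $i=1$, and note that necessarily $d\ge3$. If $\F_1$ were transcendental, Theorem~\ref{general} would give $F_1\in K_1\cap\A=\C$. This proves (1).

Keep the notation of the previous proof, with $f_j=F_j$. Each $F_j$ is either constant or a first integral of a foliation defined over $\A$. So $\Gal(P/\A)$ takes our relation to abelian relations. Let $\Delta$ be a product of $d-2$ operators $g-1$, $g\in G_1$. By \eqref{onto}, we can lift its factors so that $\Delta$ kills $P_3,\dots,P_d$. Then $\Delta F_1=-\Delta F_2\in K_1\cap K_2=\C$. Thus $\dd F_1/\dd u_1$ has depth at most $d-3$, and (2) follows from \eqref{depth}.

Suppose that $d\ge4$ and $F_1\notin I_{d-3}$. By \eqref{depth}, there is a product $\Delta$ of $d-3$ operators such that $t=\Delta F_1\in K_1$ is not constant. We can lift the factors so as to kill any $d-3$ of the fields $P_2,\dots,P_d$. Therefore $t\in K_j+K_l$ for \emph{every} pair of distinct indices $j,l\ge2$.

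Write $t=X+Y$ with $X\in K_2$, $Y\in K_3$, and use $X$, $Y$ as coordinates. For $l\ge4$ there are functions $a$, $b$ such that $X+Y-a(X)$ and $X+Y-b(Y)$ are first integrals of $\F_l$. Their Jacobian vanishes, so
\[
\bigl(1-a'(X)\bigr)\bigl(1-b'(Y)\bigr)=1 .
\]
Hence $a'$ is constant, and $\F_l$ has a first integral linear in $X$, $Y$. This proves (3).
\end{proof}

\section{Hexagonal 3-webs, degree of the polar curve}

We recall the theorem of Weierstrass on addition formulas (see \cite{Ph}). Let $\varphi$ be a nonconstant holomorphic germ at $0$ such that $\varphi(s+t)$ is algebraic over $\C(\varphi(s),\varphi(t))$. Then $\varphi(t)$ is an algebraic function of $t$, of ${\rm e}^{\lambda t}$, or of an elliptic function $\wp(t)$.

\begin{Theorem}\label{hex}
A $3$-web with algebraic leaves is hexagonal if and only if its foliations are given by algebraic maps $g_1,g_2,g_3\colon U\to\Gamma$ whose sum in $\Gamma$ is zero, where $\Gamma$ is the additive group, the multiplicative group or an elliptic curve.
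\end{Theorem}

\begin{proof}
Given such maps, a local isomorphism of $\Gamma$ with $\C$ produces an abelian relation.

Conversely, let $t_1+t_2+t_3=0$ be a nonconstant abelian relation, with all $t_i$ vanishing at a chosen generic point. By Theorem~\ref{main}, there are algebraic first integrals $u_i=\varphi_i(t_i)$. We have $u_3=\Psi(u_1,u_2)$ with $\Psi$ algebraic. For $\varphi(t)=\varphi_3(-t)$ this reads
\[
\varphi(s+t)=\Psi(\varphi_1(s),\varphi_2(t)).
\]
Setting $t=0$ or $s=0$ shows that $\varphi_1$ and $\varphi_2$ are algebraic functions of $\varphi$. So the theorem of Weierstrass applies to $\varphi$. It gives a group $\Gamma$ from our list and a covering homomorphism $e\colon\C\to\Gamma$ such that $\varphi$ is an algebraic function of $e$. The maps $g_i=e(t_i)$ are as required.
\end{proof}

The next proof uses two facts from differential algebra. By the Ritt--Raudenbush theorem \cite{Ko2}, a radical ideal of differential polynomials in finitely many unknowns over $\mathbb Q(x,y)$, closed under differentiation, is a finite intersection of prime differential ideals. By Seidenberg's embedding theorem \cite{Se}, each of these primes is the ideal of all differential polynomials vanishing on some tuple of meromorphic functions in some domain. Such a tuple is called a generic zero.

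\begin{Theorem}\label{bound}
There is a number $N(d,n)$ with the following property. If a $d$-web has algebraic leaves of degree at most $n$, and $F_i$ is a nonconstant component of an abelian relation, then the polar curve of $\F_i$ has degree at most $N(d,n)$.
\end{Theorem}

\begin{proof}
Discard the foliations with constant components. Fix the number of the remaining ones, the degrees $n_i$ of their leaves, and the position of the coefficient $1$ in each $c_i$. There are finitely many choices. The functions $c_i$, $F_i$ satisfy
\[
Q_i(x,y)=0,\qquad \dd c_i\wedge\dd F_i=0,\qquad \sum F_i=0 .
\]
So they form a zero of one of the finitely many prime components $\mathfrak p$ of this system.

Take a generic zero of $\mathfrak p$. Any differential polynomial that is nonzero for our web is nonzero there. This applies to the Jacobians of the pairs $F_i$, $F_j$. It also applies to the Wronskian, along the leaves of $F_i$, of the monomials of degree at most $n_i$ other than the normalized one. Thus the generic zero is a web with algebraic leaves, its $c_i$ are its polar curves, and its $F_i$ are nonconstant.

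By Theorem~\ref{main}, there is a number $N$, depending only on $\mathfrak p$, such that any two entries of the generic $c_i$ satisfy a polynomial equation over $\C$ of degree at most $N$. This means that the Wronskian, with respect to $F_i$, of the monomials of degree at most $N$ in these two entries vanishes. After clearing powers of a Jacobian, this Wronskian becomes an element of $\mathfrak p$. So it also vanishes for our web. B\'ezout's theorem now bounds the degree of the polar curve in terms of $N$ and $n$.
\end{proof}

\section{Independent variations of first integrals}\label{secvar}

From now on the leaves are arbitrary. Let $P\subset\M$ be a differential field over which the web is defined, containing a nonconstant first integral $t_i$ of each $\F_i$. We consider abstract differential extensions $E$ of $P$, which may have more constants than $\C$. Put
\[
K_i(E)=\ker(D_i|_E),\qquad T=E\partial_x+E\partial_y .
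\]

For $i\ne j$, the space $T$ has a commuting basis $\partial/\partial t_i$, $\partial/\partial t_j$ dual to $\dd t_i$, $\dd t_j$. The change of basis is defined over $P$, so differential extensions of $P$ for the two pairs of derivations are the same. The field $K_i(E)$ is the kernel of $\partial/\partial t_j$. On this field $\partial/\partial t_i$ induces a derivation $f\mapsto f'$, which does not depend on $j$.

Call a $\C$-linear derivation $\delta$ of $E$ \emph{admissible} if $[\delta,T]\subset T$. Admissible derivations form a Lie algebra, in which $T$ is an ideal. Define
\begin{equation}\label{deltai}
\delta_if=\delta f-f'\,\delta t_i,\qquad f\in K_i(E).
\end{equation}
One may think of $\delta$ as an infinitesimal deformation of the web. Then $\delta_if$ is the variation of $f$ as a function of $t_i$.

\begin{Lemma}\label{hom}
The operator $\delta_i$ is a derivation of $K_i(E)$ that kills $t_i$ and commutes with $f\mapsto f'$. The map $\delta\mapsto\delta_i$ is a homomorphism of Lie algebras vanishing on $T$.
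\end{Lemma}

\begin{proof}
Fix $j\ne i$. The class $\delta+T$ contains exactly one derivation $\tilde\delta$ that kills $t_i$ and $t_j$. Hence $\delta\mapsto\tilde\delta$ is a homomorphism vanishing on $T$. The commutators of $\tilde\delta$ with $\partial/\partial t_i$ and $\partial/\partial t_j$ lie in $T$ and kill $t_i$, $t_j$, so they are zero. Thus $\tilde\delta$ preserves $K_i(E)$, and its restriction is $\delta_i$.
\end{proof}

Recall that a Lie algebra $\mathfrak h$ is \emph{perfect} if $[\mathfrak h,\mathfrak h]=\mathfrak h$.

\begin{Proposition}\label{vary}
For each $i$, let $B_i$ be a field with $\C(t_i)\subset B_i\subset K_i(P)$, stable under $f\mapsto f'$. Let $\mathfrak h_i$ be a finite-dimensional perfect Lie algebra of $\C(t_i)$-linear derivations of $B_i$ commuting with $f\mapsto f'$. Then there is a differential extension $E$ of $P$ with the following property. For any $\zeta_1\in\mathfrak h_1,\dots,\zeta_d\in\mathfrak h_d$, some admissible derivation $\delta$ of $E$ satisfies $\delta_i|_{B_i}=\zeta_i$ for all $i$.
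\end{Proposition}

\begin{proof}
$\bullet$ \emph{Two foliations.} Fix $i\ne j$ and $\zeta\in\mathfrak h_i$, and use the derivations $\partial/\partial t_i$, $\partial/\partial t_j$. Let $E$ be a differential extension of $P$, and let $B\subset E$ be a subfield stable under both derivations. Call a derivation $\delta\colon B\to E$ \emph{good} if it commutes with both of them and kills $B\cap K_j(E)$.

By (W), the fields $B_i$ and $K_j(P)$ are linearly disjoint over $\C$. So there is a good derivation $B_iK_j(P)\to P$ that equals $\zeta$ on $B_i$.

We claim that a good derivation $\delta\colon B\to E$ extends to a good derivation $E\to\tilde E$, for some differential extension $\tilde E$ of $E$. By (W), the fields $B$ and $K_j(E)$ are linearly disjoint over their intersection. Hence we can extend $\delta$ by zero on $K_j(E)$, and assume $K_j(E)\subset B$. Now $\Omega'=E\otimes_B\Omega_{B/\C}$ is a differential submodule of $\Omega_{E/\C}$, and $\delta$ induces a homomorphism of differential modules $\lambda\colon\Omega'\to E$. The ring
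\[
\operatorname{Sym}_E\bigl(\Omega_{E/\C}\bigr)\big/\bigl(\omega-\lambda(\omega):\ \omega\in\Omega'\bigr)
\]
is a polynomial ring over $E$, and it inherits the two commuting derivations. Let $\tilde E$ be its fraction field, and let $\delta f$ be the class of $\bd f$. This proves the claim.

There are finitely many triples $(i,j,\zeta)$ with $\zeta$ in a fixed basis of $\mathfrak h_i$. Starting from $P$, apply the claim to these triples in turn, and repeat this indefinitely. Let $E$ be the union of the resulting chain of fields. By linearity, for all $i\ne j$ and $\zeta\in\mathfrak h_i$ we obtain a derivation $\delta$ of $E$ that commutes with $\partial/\partial t_i$, $\partial/\partial t_j$, extends $\zeta$, and kills $K_j(E)$. It is admissible and kills $t_i$, $t_j$. Therefore
\begin{equation}\label{pair}
\delta_i|_{B_i}=\zeta,\qquad \delta_j=0\ \text{ on the whole of }K_j(E).
\end{equation}

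$\bullet$ \emph{All foliations.} Fix $i$. For each $j\ne i$, take any $\zeta^j\in\mathfrak h_i$ and a derivation $\delta^j$ as in \eqref{pair}. Let $\delta$ be the nested commutator of these $d-1$ derivations. By Lemma~\ref{hom}, $\delta_j=0$ for all $j\ne i$, while $\delta_i|_{B_i}$ is the nested commutator of the $\zeta^j$. Such commutators span $\mathfrak h_i$, because it is perfect. It remains to sum over $i$.
\end{proof}

\section{Liouvillian and non-Liouvillian abelian relations}

We first describe the counterexample. For $i=1,\dots,4$, let $\gamma_i\colon\C\to\C^2$ be the solution of the Airy equation
\[
\gamma_i''=t\gamma_i,\qquad \gamma_i(0)=\bigl((-1)^i,0\bigr),\qquad \gamma_i'(0)=(i,1).
\]
The two coordinates of each $\gamma_i$ form a basis of scalar solutions, and the vectors $\gamma_i'(0)$ are pairwise independent. Hence the equation
\begin{equation}\label{surface}
\gamma_1(t_1)+\gamma_2(t_2)+\gamma_3(t_3)+\gamma_4(t_4)=0
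\end{equation}
defines a smooth surface near $0\in\C^4$, on which any two of the $t_i$ are coordinates. Take $x=t_1$, $y=t_2$. The foliations $t_i=\text{const}$ form a 4-web, and the two rows of \eqref{surface} are abelian relations.

Let $k$ be the field generated over $\C$ by $t_1,\dots,t_4$ and by all the $2\times2$ determinants formed from the eight vectors $\gamma_i(t_i)$, $\gamma_i'(t_i)$. Cramer's rule, applied to $\sum\gamma_i'\,\dd t_i=0$, shows that the forms $\dd t_i$ have coefficients in $k$. So $k$ is a differential field, and the web is defined over $k$.

\begin{Theorem}\label{airy}
Neither of the two abelian relations \eqref{surface} has its components in a Liouvillian extension of $k$.
\end{Theorem}

\begin{proof}
The Galois group of the Airy equation over $\C(t)$ is ${\rm SL}_2(\C)$ (see \cite{Ka}). So every traceless matrix $\xi$ defines a $\C(t_i)$-linear derivation of $B_i=\C(t_i,\gamma_i,\gamma_i')$, with $\gamma_i\mapsto\xi\gamma_i$ and $\gamma_i'\mapsto\xi\gamma_i'$. These derivations form a perfect Lie algebra.

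Apply Proposition~\ref{vary} to $P=B_1B_2B_3B_4$, with the same matrix $\xi$ for all four indices. Subtracting an element of $T$ from the resulting derivation $\delta$, we may assume $\delta t_1=\delta t_2=0$. Applying $\delta$ to \eqref{surface} and using \eqref{deltai}, we get
\[
0=\xi(\gamma_1+\gamma_2+\gamma_3+\gamma_4)+\gamma_3'\,\delta t_3+\gamma_4'\,\delta t_4=\gamma_3'\,\delta t_3+\gamma_4'\,\delta t_4 .
\]
Thus all $\delta t_i$ vanish, and $\delta$ multiplies each of the eight vectors by $\xi$. Since $\xi$ is traceless, $\delta$ kills $k$.

Let $\Phi$ be the invertible matrix with columns $\gamma_1$, $\gamma_1'$. We have found $k$-linear derivations $\Phi\mapsto\xi\Phi$ of $k(\Phi)$ for all traceless $\xi$. Three of them are linearly independent over $k(\Phi)$, so $\trdeg_kk(\Phi)=3$. Therefore the Airy equation in the variable $x$ has Galois group ${\rm SL}_2(\C)$ over the algebraic closure of $k$. If one nonzero solution were Liouvillian over $k$, all solutions would be, by reduction of order. This contradicts (G). The first component of each of our two relations is such a nonzero solution.
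\end{proof}

Adding families of parallel lines gives a counterexample for every $d\ge4$. The 4-web above has at least two independent relations, and the maximal rank is three. So the hypothesis of the next theorem cannot be weakened to allow a rank one less than maximal.

\begin{Theorem}\label{liou}
Let a planar $d$-web of rank $(d-1)(d-2)/2$, $d\ge3$, be defined over a differential field $k\subset\M$. Then the components of all its abelian relations lie in a Liouvillian extension of $k$.
\end{Theorem}

\begin{proof}
We may assume that $k$ is algebraically closed. By Lemma~\ref{sep}, the system $D_iF_i=0$, $\sum F_i=0$ is of finite type. So the abelian relations and their derivatives generate a Picard--Vessiot extension $P$ of $k$. Let $\mathfrak s$ be the last term of the derived series of the Lie algebra of $\Gal(P/k)$. It is perfect, and it acts faithfully on the space of abelian relations, component by component. By (G), it suffices to show that $\mathfrak s=0$.

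Put $r=(d-1)(d-2)/2$ and choose $r$ relations independent modulo constants. Let $Z_i\in K_i(P)^r$ be the vector of their $i$th components, so that
\begin{equation}\label{sumZ}
Z_1+\dots+Z_d=0 .
\end{equation}
A $(d-1)$-web has rank less than $r$. So each $Z_i$ has a nonconstant entry, and we take this entry for $t_i$.

$\bullet$ \emph{Relations between the vectors $Z_i'$, $Z_i''$.} We recall Bol's count. At a generic point, normalize the components of the relations to vanish, and filter the relations by the least order of vanishing $m$ of their components. The leading coefficients satisfy $\sum a_i(\dd t_i)^m=0$. So the $m$th graded piece has dimension at most $\max(d-1-m,0)$. These bounds add up to $r$, hence all of them are attained. The pieces with $m=1,2$ show that the $2d$ vectors $Z_i'$, $Z_i''$ have rank $(d-2)+(d-3)=2d-5$.

The first and second partial derivatives of \eqref{sumZ} give five independent linear relations between these vectors. They therefore span all such relations, over any field $E$ containing $P$. In particular,
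\begin{equation}\label{quad}
\sum\bigl(a_iZ_i'+b_iZ_i''\bigr)=0\quad\Longrightarrow\quad b_i=q(\dd t_i)\ \text{ for all }i,
\end{equation}
where $q$ is a quadratic form on covectors, with coefficients in $E$.

$\bullet$ \emph{The algebra $\mathfrak s$ acts by reparametrizations.} Every $\xi\in\mathfrak s$ is an admissible derivation of $P$. By Lemma~\ref{hom}, the operators $\xi_i$ form a perfect Lie algebra of derivations of $B_i=K_i(P)$. Fix $\xi\in\mathfrak s$. Proposition~\ref{vary} gives an admissible derivation $\delta$ of an extension $E$, with $\delta_1=\xi_1$ on $B_1$ and $\delta_j=0$ on $B_j$ for $j\ge2$. Put $\alpha_i=\delta t_i$ and apply $\delta$ to \eqref{sumZ}:
\begin{equation}\label{varZ}
\xi_1Z_1+\sum_{i=1}^d\alpha_iZ_i'=0 .
\end{equation}
The first term is killed by $D_1$, so
\[
\sum_{i=1}^d\bigl((D_1\alpha_i)\,Z_i'+\alpha_i\,(D_1t_i)\,Z_i''\bigr)=0 .
\]
By \eqref{quad}, $\alpha_iD_1t_i=q(\dd t_i)$. In particular $q(\dd t_1)=0$, so $q(\theta)=\theta(D_1)\,\theta(\eta)$ for some $\eta\in T$. Since $D_1t_i\ne0$ for $i\ge2$, we get $\alpha_i=\eta t_i$ for these $i$.

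Subtracting the identity $\sum(\eta t_i)Z_i'=0$ from \eqref{varZ} gives $\xi_1Z_1=(\eta t_1-\alpha_1)Z_1'$. The entry $t_1$ of $Z_1$ shows that the scalar factor is zero. Thus $\xi_1Z_1=0$, that is,
\[
\xi Z_1=(\xi t_1)\,Z_1' .
\]
Here $\xi t_1$ is a component of an abelian relation, hence a function of $t_1$. So $\xi$ acts on the first components of all relations as the vector field $v_\xi=(\xi t_1)\,\dd/\dd t_1$ in one variable.

$\bullet$ \emph{The algebra $\mathfrak s$ is zero.} Let $V$ be the complex space spanned by the differentials of the first components, with basis $\dd h_1,\dots,\dd h_m$. Then $\xi$ acts on $V$ as the Lie derivative along $v_\xi$. This action has trace zero, because $\mathfrak s$ is perfect. The Wronskian
\[
w=\det\left(\frac{\dd^ah_b}{\dd t_1^a}\right)_{a,b=1}^m(\dd t_1)^{m(m+1)/2}
\]
is nonzero and does not depend on the parameter. The Lie derivative along $v_\xi$ multiplies it by the above trace, so $v_\xi$ preserves $w$.

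Choose a parameter $\tau$ with $w=(\dd\tau)^{m(m+1)/2}$. Then each $v_\xi$ is a constant multiple of $\dd/\dd\tau$. The image of $\mathfrak s$ in $\operatorname{End}V$ is therefore commutative, and being perfect it is zero.

The same holds for each foliation. Thus $\mathfrak s$ maps abelian relations to constant tuples and kills the latter. So $\mathfrak s$ is commutative, and $\mathfrak s=0$.
\end{proof}

\section{Concluding remarks}

\subsection{Webs of circles and of conics}

By Theorem~\ref{bound}, the search for hexagonal 3-webs of conics, or of curves of any fixed degree, takes place in finitely many Chow varieties. The proof gives no value for $N(d,n)$. In particular, we have not proved the second part of the conjecture in \cite{Ag1}, which predicts the bound three for circles.

\subsection{The role of maximal rank}

The proof of Theorem~\ref{liou} uses maximality only to know that each $Z_i$ is nonconstant and that the vectors $Z_i'$, $Z_i''$ have rank $2d-5$. The theorem holds for all planar webs with these two properties. The rank condition prevents one of the curves $Z_i$ from being deformed while the others stay fixed. In \eqref{surface}, by contrast, each of the four curves can be moved freely.

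\subsection{Conjecture}

We expect that every planar web of maximal rank is locally equivalent to a web with algebraic leaves. By Theorem~\ref{main}, the abelian relations of all such webs would then be iterated integrals on algebraic curves. Theorem~\ref{liou} excludes non-solvable Galois groups, but we do not know how to exclude the remaining, solvable, kinds of transcendence.

\end{document}
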